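# A Fredholm alternative for periodic evolution equations at resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the monodromy operator of a periodic equation $u'=A(t)u+f(t)$ in a Banach space. Minh, N'Guérékata and Siegmund obtained almost periodic, almost automorphic and bounded solutions when $\lambda-P$ is invertible on the circular spectrum of $f$. We replace invertibility by necessary and sufficient conditions. For forcing terms with spectrum in a closed set $\Lambda$, the Fredholm alternative holds exactly when the reduced minimum modulus of $\lambda-P$ is bounded away from zero on $\Lambda$. All such forcing terms admit bounded solutions exactly when $\lambda-P$ is onto on $\Lambda$. In that case we prove a norm estimate of optimal order for every $\Lambda$. In Hilbert spaces the solution can be given the same spectrum as $f$. In general Banach spaces its spectrum can always be kept inside $\Lambda$ if and only if $\Lambda$ is finite or is the whole circle.

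## 1. Introduction

### 1.1. Setting

Let $X\ne0$ be a complex Banach space and $(U(t,s))_{t\ge s}$ a strongly continuous evolutionary process on $X$ with $U(t+1,s+1)=U(t,s)$. Put
$$P=U(1,0),\qquad K=\sup_{0\le s\le t\le1}\|U(t,s)\|.$$
A *solution* for the forcing term $f$ is a continuous function $u:\mathbb R\to X$ such that
$$u(t)=U(t,s)u(s)+\int_s^tU(t,r)f(r)\,dr\qquad(t\ge s).\tag{1}$$

As in [MNS], $\mathcal F$ denotes any one of the following spaces of $X$-valued functions on $\mathbb R$, with the supremum norm: $AP$ (almost periodic), $KAA$ (compact almost automorphic), $AA$ (almost automorphic), $KBUC$ (uniformly continuous with relatively compact range), or $BC$ (bounded continuous).

Let $\Gamma$ be the unit circle and $Sf=f(\cdot+1)$. The *circular spectrum* $\sigma(f)$ is the set of points of $\Gamma$ across which $\zeta\mapsto(\zeta-S)^{-1}f$ has no analytic extension. Throughout, $\Lambda\subset\Gamma$ is nonempty and closed, and
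$$\mathcal F_\Lambda=\{f\in\mathcal F:\sigma(f)\subset\Lambda\}.$$

### 1.2. Previous results

**(I) Nonresonance.** The main theorem of [MNS] states that if $f\in\mathcal F$ and $\sigma(P)\cap\sigma(f)=\emptyset$, then there is a unique solution $u\in\mathcal F$ with $\sigma(u)\subset\sigma(f)$. It extends results of Naito and Minh [NM] and of Batty, Hutter and Räbiger [BHR].

**(II) Separated resonance.** The decomposition method of Naito, Minh and Shin [NMS], developed further by Luong and Minh [LM], assumes that a bounded uniformly continuous solution is given and that $(\sigma(P)\cap\Gamma)\setminus\sigma(f)$ is closed. It produces a solution with spectrum in $\sigma(f)$. This solution is almost periodic if, in addition, $\sigma(f)$ is countable and $X$ does not contain $c_0$.

**(III) Surjectivity on the whole circle.** Dragičević and Pituk recently proved that an invertible operator $P$ has the shadowing property if and only if $\lambda-P$ is onto for every $\lambda\in\Gamma$. Shadowing means that $x_{n+1}=Px_n+g_n$ has a bounded solution for every bounded $g$. See [DP, §§1–2], and [BB, §2] for the one-sided version for noninvertible operators. Their solution operator is built from continuous homogeneous maps. The condition does not imply generalized hyperbolicity [Pi, MTST].

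The classical Fredholm alternatives on the line rest on exponential dichotomies on the two half-lines; see [LT]. No dichotomy is assumed below.

### 1.3. New results

The *reduced minimum modulus* $\gamma(T)\in[0,\infty]$ of a bounded operator $T$ is the supremum of the numbers $c\ge0$ such that
$$\|Tx\|\ge c\operatorname{dist}(x,\ker T)\quad\text{for all }x.$$
It is positive exactly when $T$ has closed range. Put
$$\gamma_\Lambda=\inf_{\lambda\in\Lambda}\gamma(\lambda-P).$$
For instance, $\gamma_\Lambda>0$ if each $\lambda-P$, $\lambda\in\Lambda$, is onto or bounded below. The condition passes to finite direct sums, so kernel and cokernel may both be infinite-dimensional at every point of $\Lambda$.

An *adjoint solution* is a function $\psi:\mathbb R\to X^*$ with $\psi(s)=U(t,s)^*\psi(t)$ for $t\ge s$. Call $f\in BC$ *compatible* if it satisfies the following two conditions.

* **(O1)** $\int_{\mathbb R}\langle f,\psi\rangle\,dt=0$ for every adjoint solution that decreases faster than all powers of $|t|$.
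* **(O2)** $\frac1N\int_0^N\langle f,\psi\rangle\,dt\to0$ as $N\to\infty$, for every adjoint solution with $\psi(\cdot+1)=\lambda^{-1}\psi$ for some $\lambda\in\Gamma$.

Pairing (1) with $\psi(t)$ gives
$$\int_s^t\langle f,\psi\rangle\,dr=\langle u(t),\psi(t)\rangle-\langle u(s),\psi(s)\rangle.$$
Hence $f$ is compatible whenever it has a solution with $\|u(t)\|=o(|t|)$ as $|t|\to\infty$.

**Theorem A (Fredholm alternative).** *For each $\mathcal F$ and $\Lambda$, the following are equivalent.*

* **(a)** $\gamma_\Lambda>0$.
* **(b)** *For every compatible $f\in\mathcal F_\Lambda$ and every open $V\supset\sigma(f)$, there is a solution $u\in\mathcal F$ with $\sigma(u)\subset V$.*
* **(c)** *Every compatible $f\in\mathcal F_\Lambda$ has a bounded solution.*
* **(d)** *The set of $f\in\mathcal F_\Lambda$ having a bounded solution is closed.*

*When these conditions hold, the following are also true.*

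* **(e)** *Suppose that $\lambda-P$ has complemented kernel and range for every $\lambda\in\Lambda$, which is automatic if $X$ is a Hilbert space. Then every compatible $f\in\mathcal F_\Lambda$ has a solution $u\in\mathcal F$ with $\sigma(u)=\sigma(f)$, depending linearly and boundedly on $f$.*
* **(f)** *Bounded solutions with spectrum in $\Lambda$ are unique if and only if $\Lambda$ contains no eigenvalue of $P$.*

The remark preceding the theorem gives a Massera-type consequence.

**Corollary.** *Let $f\in\mathcal F_\Lambda$ and $\gamma_\Lambda>0$. If there is a solution with $\|u(t)\|=o(|t|)$, then there is a solution in $\mathcal F$.*

Let $N_\Lambda(c)$ be the least number of closed arcs of length $c$ that cover $\Lambda$.

**Theorem B (unconditional solvability and the optimal bound).**

1. *Every $f\in\mathcal F_\Lambda$ has a bounded solution if and only if $\lambda-P$ is onto for every $\lambda\in\Lambda$. In that case $\gamma_\Lambda>0$ and every $f\in\mathcal F_\Lambda$ is compatible, so Theorem A applies to all of them.*
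2. *In that case, if $0<c\le\min(\frac12,\gamma_\Lambda)$, every $f\in\mathcal F_\Lambda$ has a solution $u\in\mathcal F$ with*
$$\|u\|\le CK^2\,\frac{N_\Lambda(c)}{c}\,\|f\|,\tag{2}$$
*where $C$ is an absolute constant. If $X$ is a Hilbert space, or if $\sigma(P)\cap\Lambda=\emptyset$, one can also have $\sigma(u)=\sigma(f)$.*
3. *For every $\Lambda$ and every $c\in(0,\frac12]$ there are a finite-dimensional $X$, an operator $A$ with $\|A\|\le34$ and $\sup_{\lambda\in\Gamma}\|(\lambda-e^A)^{-1}\|\le1/c$, and $f\in AP_\Lambda$ of norm $1$, such that the unique bounded solution of $u'=Au+f$ satisfies $\|u\|\ge N_\Lambda(c)/(272c)$.*

The last theorem shows that the neighbourhood $V$ in (b) cannot be removed.

**Theorem C (when the spectrum can be kept in $\Lambda$).** *If $\Lambda$ is finite or $\Lambda=\Gamma$, and $\gamma_\Lambda>0$, then every compatible $f\in\mathcal F_\Lambda$ has a solution in $\mathcal F_\Lambda$.*

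*For every other $\Lambda$ there are a separable reflexive space $X$, a bounded operator $A$, and $f\in AP_\Lambda$ such that $\lambda-e^A$ is onto for all $\lambda\in\Lambda$, but no bounded solution of $u'=Au+f$ has spectrum in $\Lambda$.*

**Comparison.** Result (I) is the special case of Theorems A and B in which every $\lambda-P$, $\lambda\in\sigma(f)$, is invertible. Even there, (2) adds an optimal estimate. The Corollary needs none of the separation, countability or $c_0$ assumptions of (II). It does not contain (II), which allows $\gamma_\Lambda=0$.

For finite $\Lambda$ the solvability criteria are elementary. For $\Lambda=\Gamma$, Theorem B(1) is essentially (III). When $\sigma(P)\cap\Gamma=\emptyset$, an upper bound of order $c^{-2}$ follows from Cauchy's estimates. I claim no novelty for these cases. To my knowledge, Theorems A–C are otherwise new. Section 7 gives a parabolic equation to which they apply and (I)–(III) do not.

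## 2. Preliminaries

### 2.1. The smooth functional calculus

We also write $S$ for the shift $(Sg)_n=g_{n+1}$ on $\ell^\infty(E)=\ell^\infty(\mathbb Z,E)$, where $E$ is a Banach space, and define $\sigma(g)$ as before. For $\varphi\in C^\infty(\Gamma)$ put
$$\varphi(S)=\sum_n\hat\varphi(n)S^n,\qquad \|\varphi\|_A=\sum_n|\hat\varphi(n)|.$$
This calculus is multiplicative, and $\|\varphi(S)\|\le\|\varphi\|_A$. The same formula defines a multiplicative calculus for smooth operator-valued $\varphi$.

The next lemma is a form of the classical equality of the Carleman and Beurling spectra.

**Lemma 1.** *The set $\sigma(g)$ is the support of the distribution $\varphi\mapsto\varphi(S)g$. Moreover, $\sigma(g)\subset\{\lambda\}$ if and only if $Sg=\lambda g$.*

*Proof.* Write $H(\zeta)=(\zeta-S)^{-1}g$. The Neumann series inside and outside $\Gamma$ give, for $0<r<1$,
$$\sum_nr^{|n|}\hat\varphi(n)S^ng=\frac1{2\pi i}\int_\Gamma\varphi(z)\big[r^{-1}H(z/r)-rH(rz)\big]\,dz.$$
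If $H$ extends across $\operatorname{supp}\varphi$, letting $r\uparrow1$ gives $\varphi(S)g=0$.

Conversely, let $\lambda$ lie outside the support of the distribution. Choose a smooth $\chi$ equal to $1$ near that support and to $0$ near $\lambda$. Then $H(\zeta)=(\chi/(\zeta-\cdot))(S)g$, and the right side is analytic near $\lambda$.

If $\sigma(g)\subset\{\lambda\}$ and $\ell$ is a bounded functional, then $\varphi\mapsto\ell(\varphi(S)g)$ is a finite combination of derivatives of the point mass at $\lambda$. So $\lambda^{-n}\ell(S^ng)$ is a bounded polynomial in $n$, hence constant. Thus $Sg=\lambda g$. The converse is clear. ∎

We use the following consequences freely.

* $\varphi(S)g=g$ if $\varphi=1$ near $\sigma(g)$.
* $\sigma(\varphi(S)g)\subset\operatorname{supp}\varphi\cap\sigma(g)$.
* The elements with spectrum in a given closed set form a closed subspace.
* Bounded linear maps commuting with $S$ do not enlarge spectra.

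Put $I(\lambda,\delta)=\{z\in\Gamma:|z-\lambda|<\delta\}$. If $0<\delta\le1$ and $\operatorname{supp}\varphi\subset I(\lambda,\delta)$, then
$$\|(\lambda-z)^k\varphi\|_A\le2(k+1)\delta^k\big(\|\varphi\|_\infty+\delta\|\varphi'\|_\infty\big)\qquad(k\ge0),\tag{3}$$
where the prime denotes the angular derivative. Indeed, $\sum_n(1+\delta^2n^2)^{-1}\le1+\pi/\delta$, and $I(\lambda,\delta)$ has normalized measure at most $\delta/2$. For $\phi$ supported in that arc, Cauchy–Schwarz and Parseval therefore give
$$\|\phi\|_A^2\le(1+\pi/\delta)\big(\|\phi\|_2^2+\delta^2\|\phi'\|_2^2\big)\le4\big(\|\phi\|_\infty+\delta\|\phi'\|_\infty\big)^2.$$
Now take $\phi=(\lambda-z)^k\varphi$.

### 2.2. Sections and sequence spaces

We use the Bartle–Graves theorem in Michael's form [Mi, §7]. If $q:E\to E'$ is a bounded linear surjection of Banach spaces and $\gamma(q)\ge c>0$, there is a continuous homogeneous map $r:E'\to E$ with
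$$q\circ r=\mathrm{id},\qquad\|r(y)\|\le(2/c)\|y\|.$$
We call $r$ a *section*. For quotient maps we take $c=1$. Sections are also the basic tool in [DP].

For a Banach space $E$, let $\mathfrak f(E)\subset\ell^\infty(E)$ consist of

* the almost periodic sequences, if $\mathcal F=AP$;
* the almost automorphic sequences, if $\mathcal F=KAA$ or $AA$;
* the sequences with relatively compact range, if $\mathcal F=KBUC$;
* all bounded sequences, if $\mathcal F=BC$.

This is a closed subspace, invariant under $S^{\pm1}$. It contains $(\lambda^ny)_n$ for $\lambda\in\Gamma$ and $y\in E$.

If $r:E\to E'$ is continuous and homogeneous, then
$$g\in\mathfrak f(E)\ \Longrightarrow\ r\circ g\in\mathfrak f(E').$$
In the first three cases this holds because $r$ is uniformly continuous on the compact closure of the range of $g$. In the last case it holds because $r$ is bounded on bounded sets.

### 2.3. Reduction to a difference equation

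Define
$$(Qf)_n=\int_0^1U(1,s)f(n+s)\,ds.$$
Then $\|Q\|\le K$ and $\sigma(Qf)\subset\sigma(f)$. The map $u\mapsto x=(u(n))_n$ is a bijection from the solutions of (1) onto the solutions of
$$(S-P)x=Qf.\tag{4}$$
Its inverse is given by
$$u(n+\theta)=U(\theta,0)x_n+\int_0^\theta U(\theta,s)f(n+s)\,ds\qquad(0\le\theta\le1).\tag{5}$$

**Lemma 2.** *Let $f\in\mathcal F$. Then $Qf\in\mathfrak f(X)$. If $x$ is a bounded solution of (4), the function (5) satisfies*
$$\|u\|\le K(\|x\|+\|f\|),\qquad\sigma(u)=\sigma(x)\cup\sigma(f).$$
*If $x\in\mathfrak f(X)$, then $u\in\mathcal F$.*

*Proof.* The norm bound follows from (5). The function $\varphi(S)u$ is a solution for $\varphi(S)f$, and its values at the integers are $\varphi(S)x$. The zero function is a solution only for zero forcing: divide (1) by $t-s$ and let $s\uparrow t$. Hence $\varphi(S)u=0$ if and only if both $\varphi(S)x=0$ and $\varphi(S)f=0$. Lemma 1 gives the spectral identity.

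The sequence $n\mapsto f(n+\cdot)$ belongs to $\mathfrak f(L^1([0,1],X))$. For $AP$ and $BC$ this is immediate, for $AA$ and $KAA$ it follows by dominated convergence, and for $KBUC$ by Arzelà–Ascoli. The integral in (5) defines a bounded linear map $L^1([0,1],X)\to C([0,1],X)$. Hence $Qf\in\mathfrak f(X)$, and if $x\in\mathfrak f(X)$ then
$$(u(n+\cdot))_n\in\mathfrak f(C([0,1],X)).$$

This settles the case $BC$. In the other cases Arzelà–Ascoli gives $u\in KBUC$. Given real numbers $s_k$, pass to a subsequence with $s_k=n_k+\theta_k$, $n_k\in\mathbb Z$ and $\theta_k\to\theta$. The function $u$ and all pointwise limits of its translates have a common modulus of continuity. So in the sequential definitions of $AP$ and $KAA$ we may replace $s_k$ by $n_k+\theta$. Almost periodicity of the displayed sequence therefore gives $u\in AP$, and its almost automorphy gives $u\in KAA\subset AA$. ∎

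A sequence $\eta$ in $X^*$ with $\eta_{n-1}=P^*\eta_n$ defines an adjoint solution by $\psi(n+s)=U(1,s)^*\eta_n$, $0\le s\le1$. It satisfies $\int_n^{n+1}\langle f,\psi\rangle\,dt=\langle(Qf)_n,\eta_n\rangle$. So if $f$ is compatible, $g=Qf$ satisfies the following conditions.

* **(D1)** $\sum_n\langle g_n,\eta_n\rangle=0$ for every rapidly decreasing $\eta$ with $\eta_{n-1}=P^*\eta_n$.
* **(D2)** $\frac1N\sum_{n=0}^{N-1}\lambda^{-n}\langle g_n,\xi\rangle\to0$ whenever $\lambda\in\Gamma$ and $P^*\xi=\lambda\xi$.

## 3. Solving near one point of the circle

In this section $P$ is any bounded operator on a Banach space, $\lambda\in\Gamma$ and $0<c\le1$. We write
$$T=\lambda-P,\qquad D=\lambda-S,\qquad\delta=c/4.$$
On sequences, $T$ and $D$ commute and $S-P=T-D$. We first treat surjective $T$, then $T$ bounded below, and then combine the two.

**Lemma 3.** *Let $P$ act on $M$, with $T$ onto and $\gamma(T)\ge c$. Let $h\in\mathfrak f(M)$ and $\operatorname{supp}\varphi\subset I(\lambda,\delta)$. Then there is $y\in\mathfrak f(M)$ with $(S-P)y=\varphi(S)h$, $\sigma(y)\subset\operatorname{supp}\varphi$, and*
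$$\|y\|\le\frac{16}{c}\big(\|\varphi\|_\infty+\delta\|\varphi'\|_\infty\big)\|h\|.$$

*Proof.* Let $r$ be a section of $T$, with iterates $r^k$, and put
$$y=\sum_{k\ge0}D^k\varphi(S)\,(r^{k+1}\circ h).\tag{6}$$
Each term belongs to $\mathfrak f(M)$ and has spectrum in $\operatorname{supp}\varphi$. Convergence and the bound follow from (3), because
$$\sum_{k\ge0}2(k+1)\delta^k(2/c)^{k+1}=16/c.$$
Since $T\circ r^{k+1}=r^k$, the series for $Ty-Dy$ telescopes to $\varphi(S)h$. ∎

**Lemma 4.** *Let $P$ act on $E$, with $\|Te\|\ge c\|e\|$ for all $e\in E$. Let $g\in\mathfrak f(E)$ satisfy (D1), and let $\chi$ be smooth with support in $I(\lambda,\delta)$. Then there is $w\in\mathfrak f(E)$ with $(S-P)w=\chi(S)g$.*

*Proof. Step 1: a solution in the bidual.* Call a sequence $(\xi_k)_{k\ge0}$ in $E^*$ a *chain* if $T^*\xi_{k+1}=\xi_k$ for all $k$ and $\sup_kc^k\|\xi_k\|<\infty$. Chains form a vector space. By Hahn–Banach, every $\xi\in E^*$ is the initial term of a chain with $\|\xi_k\|\le c^{-k}\|\xi\|$.

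To a chain associate the bounded scalar sequence
$$W=\sum_{k\ge0}D^k\chi(S)\langle g,\xi_{k+1}\rangle.\tag{7}$$
The series converges by (3).

We claim that $W=0$ if $\xi_0=0$. The function
$$\Phi(z)=\chi(z)\sum_{k\ge0}(\lambda-z)^k\xi_{k+1}$$
is smooth on $\Gamma$, because the power series converges for $|z-\lambda|<c$. It satisfies $(z-P^*)\Phi(z)=\chi(z)\xi_0=0$. Its Fourier coefficients $\eta_n$ are therefore rapidly decreasing and satisfy $\eta_{n-1}=P^*\eta_n$. By (3) we may rearrange (7) to get
$$W_m=\sum_n\langle g_{m+n},\eta_n\rangle.$$
This vanishes by (D1), applied to a translate of $\eta$. The claim follows.

Thus $W$ depends only on $\xi_0$, and does so linearly and boundedly. So there is $w\in\ell^\infty(E^{**})$ with $\langle w,\xi_0\rangle=W$. Applying (7) to the chain $(T^*\xi_0,\xi_0,\xi_1,\dots)$ gives
$$T^{**}w=Dw+\chi(S)g.\tag{8}$$
From (3) and (7) we also obtain a constant $C_1$ such that
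$$\|D^mw\|\le C_1(m+1)(c/4)^m\qquad(m\ge0).\tag{9}$$

*Step 2: $w$ belongs to $\mathfrak f(E)$.* Let $s$ be a section of the quotient map $E\to E/TE$, and put
$$\rho(y)=T^{-1}\big(y-s(y+TE)\big)\qquad(y\in E).$$
This map is continuous and homogeneous, and $\|y-T\rho(y)\|\le2\operatorname{dist}(y,TE)$.

For $v\in E^{**}$, testing against $\ker T^*$ shows that $\operatorname{dist}(y,TE)\le\|y-T^{**}v\|$. Since $T^{**}$ is also bounded below by $c$,
$$c\|v-\rho(y)\|\le\|T^{**}v-T\rho(y)\|\le3\|T^{**}v-y\|.$$

Let $d$ denote the distance to $\mathfrak f(E)$ in $\ell^\infty(E^{**})$. Composition with $\rho$ preserves $\mathfrak f(E)$. Applying the last inequality term by term therefore gives
$$d(v)\le(3/c)\,d(T^{**}v)\qquad(v\in\ell^\infty(E^{**})).$$
By (8), $d(T^{**}D^mw)=d(D^{m+1}w)$. Iterating and using (9), we get
$$d(w)\le(3/c)^m\|D^mw\|\le C_1(m+1)(3/4)^m\longrightarrow0.$$
So $w\in\mathfrak f(E)$, and (8) is the required equation. ∎

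The next lemma belongs to the theory of semi-regular operators of Kato and Saphar; see [Mü, §§12–13]. We include the proof.

**Lemma 5.** *Let $T$ act on $X$. Suppose that $\gamma(T)\ge c$, and that $\gamma(T-z_j)\ge c$ for a sequence of nonzero numbers $z_j\to0$. Put $M=\bigcap_kT^kX$.*

1. *$M$ is closed, $\ker T\subset M$, $TM=M$ and $\gamma(T|_M)\ge c$. The operator induced by $T$ on $X/M$ is bounded below by $c$.*
2. *If $R$ is a bounded operator with $TRT=T$, then for $|\zeta|\,\|R\|<1$,*
$$(T-\zeta)(I-\zeta R)^{-1}R\,(T-\zeta)=T-\zeta.$$

*Proof.* (1) If $x\in\ker T$, then $\operatorname{dist}(x,\ker(T-z_j))\le|z_j|\|x\|/c$. Also $\ker(T-z_j)\subset M$. Hence $\ker T\subset\overline{T^kX}$ for every $k$.

An operator with closed range maps closed subspaces containing its kernel onto closed subspaces. By induction, every $T^kX$ is closed and contains $\ker T$. The same then holds for $M$, and so $\gamma(T|_M)\ge c$.

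If $Tx=T^{k+1}y$, then $x-T^ky\in\ker T\subset T^kX$. Hence $Tx\in M$ implies $x\in M$. Since $TM\subset M\subset TX$, it follows that $TM=M$. Finally,
$$\operatorname{dist}(Tx,M)=\inf_{m\in M}\|T(x-m)\|\ge c\operatorname{dist}(x,M).$$

(2) Write $y\in M$ as $Tx$ with $x\in M$. Then $TRy=y$ and $Ry-x\in\ker T\subset M$. So $RM\subset M$, and $T-\zeta=T(I-\zeta R)$ on $M$. Now
$$(I-\zeta R)^{-1}R(T-\zeta)=I-(I-\zeta R)^{-1}(I-RT),$$
and $I-RT$ maps $X$ into $\ker T\subset M$. Therefore
$$(T-\zeta)(I-\zeta R)^{-1}(I-RT)=T(I-RT)=0,$$
which proves the identity. ∎

**Proposition 6.** *Suppose that $\gamma_\Lambda\ge c$. Every $\lambda\in\Lambda$ lies in an open arc $I_\lambda$ with the following property. If $\operatorname{supp}\varphi\subset I_\lambda$, and $g\in\mathfrak f(X)$ satisfies $\sigma(g)\subset\Lambda$, (D1) and (D2), then there is $x\in\mathfrak f(X)$ with*
$$(S-P)x=\varphi(S)g,\qquad\sigma(x)\subset\operatorname{supp}\varphi.$$
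*If $\lambda$ is isolated in $\Lambda$, one can also have $\sigma(x)\subset\sigma(g)$. The same is true if $\lambda-P$ has complemented kernel and range, and then $x$ can be chosen to depend linearly and boundedly on $g$.*

*Proof.* When $T=\lambda-P$ has complemented kernel and range, fix a bounded operator $R$ with $TRT=T$.

*Isolated points.* Choose $I_\lambda$ with $I_\lambda\cap\Lambda=\{\lambda\}$. By Lemma 1, $\varphi(S)g=(\lambda^ny)_n$ for some $y\in X$. For $\xi\in\ker T^*$ and every $N$,
$$\langle y,\xi\rangle=\sum_m\hat\varphi(m)\,\frac1N\sum_{n=0}^{N-1}\lambda^{-n}\langle g_{n+m},\xi\rangle.$$
The right side tends to $0$ by (D2) and dominated convergence. Since $TX$ is closed, $y=Tx_0$ for some $x_0$. Take $x_0=0$ if $y=0$, and take $x_0=Ry$ in the complemented case. Then $x=(\lambda^nx_0)_n$ has all the stated properties.

*Accumulation points.* Here Lemma 5 applies. Take $I_\lambda=I(\lambda,\delta)$, and choose a smooth $\chi$ supported in $I_\lambda$ with $\chi\varphi=\varphi$. Let $\pi:X\to X/M$ be the quotient map, $s$ a section of it, and $\bar P$ the operator induced by $P$.

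Since $\pi^*\bar P^*=P^*\pi^*$, the sequence $\pi g$ satisfies (D1) for $\bar P$. Lemma 4 gives $w\in\mathfrak f(X/M)$ with $(S-\bar P)w=\chi(S)\pi g$. Put
$$v=s\circ w,\qquad h=\chi(S)g-(S-P)v.$$
Both sequences belong to $\mathfrak f(X)$, and $\pi h=0$. The continuous homogeneous map $\mathrm{id}-s\circ\pi:X\to M$ fixes the values of $h$, so $h\in\mathfrak f(M)$.

Lemma 3 gives $y\in\mathfrak f(M)$ with $(S-P)y=\varphi(S)h$ and $\sigma(y)\subset\operatorname{supp}\varphi$. Then $x=\varphi(S)v+y$ has spectrum in $\operatorname{supp}\varphi$, and
$$(S-P)x=\varphi(S)\chi(S)g=\varphi(S)g.$$

In the complemented case, shrink $I_\lambda$ at the outset so that $|\lambda-z|\,\|R\|<1$ on it. Put $G(z)=(I-(\lambda-z)R)^{-1}R$ and $x'=(\varphi G)(S)g$. By Lemma 5(2), $(z-P)G(z)(z-P)=z-P$ on $I_\lambda$. With $x$ as above,
$$(S-P)x'=(S-P)(\chi G)(S)(S-P)x=\chi(S)(S-P)x=\varphi(S)g.$$
The map $g\mapsto x'$ is bounded and linear, commutes with $S$, and preserves $\mathfrak f(X)$. Also $x'=(\chi G)(S)\varphi(S)g$, so $\sigma(x')\subset\operatorname{supp}\varphi\cap\sigma(g)$. ∎

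## 4. Proof of Theorem A

**(a)⇒(b).** Put $c=\min(1,\gamma_\Lambda)$ and $g=Qf$. Cover $\sigma(f)$ by finitely many sets $I_{\lambda_j}\cap V$. Choose smooth functions $\varphi_j$ supported in these sets, with $\sum\varphi_j=1$ near $\sigma(f)$. The sum $x$ of the sequences given by Proposition 6 belongs to $\mathfrak f(X)$, solves (4), and has spectrum in $V$. Lemma 2 gives (b).

**(a)⇒(e).** Use one fixed partition with $\sum\varphi_j=1$ near $\Lambda$, together with the last assertion of Proposition 6. Then $x$ depends linearly and boundedly on $f$, and $\sigma(x)\subset\sigma(f)$. Lemma 2 gives $u\in\mathcal F$ and $\sigma(u)=\sigma(f)$.

**(b)⇒(c)** is trivial.

**(c)⇒(d).** Under (c), the set in (d) is the set of compatible elements of $\mathcal F_\Lambda$. Conditions (O1) and (O2) are preserved by uniform limits.

**(d)⇒(a).** The pairs $(u,f)\in BC\times\mathcal F_\Lambda$ satisfying (1) form a Banach space. By (d) and the open mapping theorem, there is $C_0$ such that each $f\in\mathcal F_\Lambda$ having a bounded solution has one with $\|u\|\le C_0\|f\|$.

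Fix $\beta\in C_c(0,1)$ with $0\le\beta\le2$ and $\int\beta=1$. For $\lambda\in\Lambda$ and $y\in X$ put
$$f_{\lambda,y}(n+s)=\lambda^n\beta(s)U(s,0)y\qquad(n\in\mathbb Z,\ 0\le s\le1).$$
This is an exponential times a continuous periodic function, and it lies in $AP_{\{\lambda\}}\subset\mathcal F_\Lambda$. Moreover,
$$\|f_{\lambda,y}\|\le2K\|y\|,\qquad Qf_{\lambda,y}=(\lambda^nPy)_n.$$

Write $T=\lambda-P$. If $x$ is a bounded solution of $(S-P)x=(\lambda^nPy)_n$, the means $m_N=\frac1N\sum_{n=0}^{N-1}\lambda^{-n}x_n$ satisfy $Tm_N\to Py$. Hence
$$T\big(\lambda^{-1}(m_N+y)\big)\to y,\qquad\|m_N+y\|\le\|x\|+\|y\|.\tag{10}$$

Now let $y=Tz$. Then $(\lambda^nPz)_n$ is a bounded solution, so there is one with $\|x\|\le2KC_0\|y\|$. Put $C_2=2KC_0+1$. By (10) there is $z_1$ with
$$\|z_1\|\le C_2\|y\|,\qquad\|y-Tz_1\|\le\|y\|/2.$$
The remainder $y-Tz_1$ again lies in $TX$. Iterating and summing, we obtain a preimage of $y$ of norm at most $2C_2\|y\|$. So $\gamma(\lambda-P)\ge1/(2C_2)$ for every $\lambda\in\Lambda$.

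**(a)⇒(f).** An eigenvector $y$ for $\lambda\in\Lambda$ gives the solution $(\lambda^ny)_n$ of $(S-P)x=0$. By Lemma 2, uniqueness fails.

Suppose instead that $\Lambda$ contains no eigenvalue, and let $x$ be a bounded solution of $(S-P)x=0$. For $\lambda\in\Lambda$, the operator $T=\lambda-P$ is bounded below by $c=\min(1,\gamma_\Lambda)$. If $\operatorname{supp}\varphi\subset I(\lambda,c/4)$, then (3) gives
$$c^k\|\varphi(S)x\|\le\|T^k\varphi(S)x\|=\|(\lambda-S)^k\varphi(S)x\|=O\big((k+1)(c/4)^k\big).$$
So $\varphi(S)x=0$, and hence $\sigma(x)\cap\Lambda=\emptyset$. If also $\sigma(x)\subset\Lambda$, then $x=0$. ∎

## 5. Proof of Theorem B

**Necessity in part 1.** If every $f\in\mathcal F_\Lambda$ has a bounded solution, then (d) holds. So $\lambda-P$ has closed range for every $\lambda\in\Lambda$. By (10), now available for every $y\in X$, this range is dense.

**Sufficiency in part 1, and part 2.** When $\lambda-P$ is onto,
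$$\gamma(\lambda-P)=\inf_{\|\xi\|=1}\|(\lambda-P^*)\xi\|>0.$$
The right side is continuous in $\lambda$, so $\gamma_\Lambda>0$.

Let $0<c\le\min(\frac12,\gamma_\Lambda)$ and $\delta=c/4$. Below, $C$ denotes absolute constants. Take a smooth partition of unity $(\varphi_j)$ on $\Gamma$ consisting of at most $C/\delta$ equally spaced rotations of one function. We may arrange that $0\le\varphi_j\le1$, that $\|\varphi_j'\|_\infty\le C/\delta$, and that the supports are arcs of length less than $\delta$.

Keep only those $\varphi_j$ whose support meets $\Lambda$. Their sum is $1$ near $\Lambda$. An arc of length $c$ meets at most $C$ supports, so at most $CN_\Lambda(c)$ functions remain.

For each of them, apply Lemma 3 with $M=X$, $h=Qf$ and a point $\lambda_j\in\Lambda\cap\operatorname{supp}\varphi_j$. The sum of the resulting sequences is a solution $x\in\mathfrak f(X)$ of (4), with
$$\|x\|\le CK\,\frac{N_\Lambda(c)}c\,\|f\|.$$
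Lemma 2 gives (2). In particular, every $f\in\mathcal F_\Lambda$ is compatible.

If $X$ is a Hilbert space, or if the operators $\lambda_j-P$ are invertible, the sections in (6) can be chosen linear. Then $f\mapsto x$ is bounded and linear and commutes with $S$. Hence $\sigma(u)=\sigma(f)$.

**Part 3.** From the set $\{\xi\in[0,2\pi):e^{i\xi}\in\Lambda\}$ choose $\xi_1<\dots<\xi_n$ as follows. Let $\xi_1$ be its least element, and let $\xi_{j+1}$ be its least element that is at least $\xi_j+c$, as long as one exists. The intervals $[\xi_j,\xi_j+c]$ cover the set, so $n\ge N_\Lambda(c)$.

Put $\theta_{2j-1}=\xi_j$ and $\theta_{2j}=\xi_j+c$. This is a nondecreasing sequence in $[0,4\pi]$. Let $X=\mathbb C^{2n}$, with unit vectors $\mathbf e_k$ and norm
$$\|x\|=\max_k|x_1+\dots+x_k|.$$
For $m\in C^1[0,4\pi]$, summation by parts gives
$$\|\operatorname{diag}(m(\theta_k))\|\le\sup|m|+\int_0^{4\pi}|m'(\theta)|\,d\theta.\tag{11}$$

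Put $d=16c$ and $A=\operatorname{diag}(i\theta_k-d)$. By (11), $\|A\|\le8+8\pi<34$. For $\lambda\in\Gamma$, apply (11) to $m(\theta)=(\lambda-e^{i\theta-d})^{-1}$. Integrating the Poisson kernel, we obtain
$$\|(\lambda-e^A)^{-1}\|\le\frac1{1-e^{-d}}+\frac{2\pi}{\sinh d}\le1+\frac8d\le\frac1c.$$

The function
$$f(t)=\sum_{j=1}^ne^{i\xi_jt}(\mathbf e_{2j-1}-\mathbf e_{2j})$$
belongs to $AP_\Lambda$ and has norm $1$. Its unique bounded solution is
$$u(t)=\sum_{j=1}^ne^{i\xi_jt}\Big(\frac{\mathbf e_{2j-1}}d-\frac{\mathbf e_{2j}}{d-ic}\Big).$$
Summing all coordinates of $u(0)$ gives
$$\|u\|\ge\frac{nc}{d\,|d-ic|}\ge\frac n{272c}.$$
This proves Theorem B. ∎

## 6. Proof of Theorem C

If $\Lambda=\Gamma$, apply Theorem A(b) with $V=\Gamma$. If $\Lambda$ is finite, all its points are isolated. Proposition 6 then gives $\sigma(x)\subset\sigma(f)$ in the proof of (a)⇒(b), so $u\in\mathcal F_\Lambda$.

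Now let $\Lambda$ be infinite and different from $\Gamma$. Replacing $(A,f)$ by $(A+i\omega,e^{i\omega t}f)$ rotates all the spectra involved, so we may assume that $-1\notin\Lambda$. Then
$$\Omega=\{\xi\in(-\pi,\pi):e^{i\xi}\in\Lambda\}$$
is an infinite compact subset of $[-\tau,\tau]$ for some $\tau<\pi$. Write $e_\xi(t)=e^{i\xi t}$. For a bounded function $v$, let $\operatorname{sp}(v)$ be the support of its distributional Fourier transform.

We first construct functions that cannot be lifted through a quotient map with spectrum in $\Omega$ and small norm. We then encode this lifting problem in an evolution equation. The combination of averaging with the idempotent theorem is borrowed from the theory of complemented translation-invariant subspaces; see [Ro].

**Step 1: large functionals.** For finite nonempty $F\subset\Omega$, let $\mathcal M_F$ be the set of $\mu\in AP(\mathbb R,\mathbb C)^*$ such that
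$$\mu(e_\xi)=1\quad(\xi\in F),\qquad\mu(e_\xi)=0\quad(\xi\notin\Omega).$$
We claim that the numbers $\inf\{\|\mu\|:\mu\in\mathcal M_F\}$ are unbounded as $F$ varies.

Otherwise, weak* compactness gives a functional $\mu$ with $\mu(e_\xi)=1_\Omega(\xi)$ for all $\xi\in\mathbb R$. It is an idempotent measure on the Bohr compactification of $\mathbb R$. Cohen's theorem [Co] states that the Fourier transform of an idempotent measure on a compact abelian group is a finite integer combination of indicators of cosets in the dual group. Thus
$$1_\Omega=\sum_{l=1}^Ln_l1_{a_l+H_l}$$
for some subgroups $H_l$ of $\mathbb R$.

For each $H_l\neq\{0\}$ choose $h_l\in H_l$ with $h_l>2\pi$. Apply to both sides the product of the operators $\phi\mapsto\phi-\phi(\cdot+h_l)$. The right side becomes finitely supported. The left side still equals $1$ on $\Omega$, since $\Omega\subset(-\pi,\pi)$. This is impossible because $\Omega$ is infinite, and the claim follows.

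For $j\ge1$ choose $F_j$ such that $\|\mu\|\ge4^j$ for all $\mu\in\mathcal M_{F_j}$.

**Step 2: lifting problems.** Let $\mathcal T_j=\operatorname{span}\{e_\xi:\xi\in F_j\}$. It is finite-dimensional, so there are points $t_1,\dots,t_m$, depending on $j$, with
$$\|p\|_\infty\le2\max_l|p(t_l)|\qquad(p\in\mathcal T_j).$$
Let $Z_j$ be the dual of $\mathcal T_j$ for the norm $\max_l|p(t_l)|$, and let $Y_j=\ell^1_m$. Define $q_j:Y_j\to Z_j$ by
$$(q_jy)(p)=\sum_ly_l\,p(t_l).$$
By Hahn–Banach, $q_j$ maps the closed unit ball onto the closed unit ball.

Let $b_j(t)\in Z_j$ be evaluation at $t$. Then $b_j$ is a trigonometric polynomial with frequencies in $F_j$, and $\|b_j\|_\infty\le2$. We claim that
$$y\in BC(\mathbb R,Y_j),\quad\operatorname{sp}(y)\subset\Omega,\quad q_jy=b_j\quad\Longrightarrow\quad\|y\|_\infty\ge4^j.\tag{12}$$

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $p\in AP(\mathbb R,\mathbb C)$ put
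$$\mu(p)=\lim_{N\to\mathcal U}\frac1{2N}\int_{-N}^N\sum_ly_l(t)\,p(t_l-t)\,dt.$$
Then $\|\mu\|\le\|y\|_\infty$. For $p=e_\xi$ with $\xi\in F_j$, the integrand is identically $1$.

If $\xi\notin\Omega$, each function $h=e_{-\xi}y_l$ satisfies $0\notin\operatorname{sp}(h)$. So $h=h-\kappa*h$ for some Schwartz function $\kappa$ of integral $1$, and the means of $h$ tend to $0$ by dominated convergence. Hence $\mu(e_\xi)=0$. Thus $\mu\in\mathcal M_{F_j}$, which proves (12).

**Step 3: the equation.** Let $Y$ and $Z$ be the $\ell^2$-sums of the spaces $Y_j$ and $Z_j$. Put $q=\bigoplus q_j:Y\to Z$ and $b=(2^{-j}b_j)_j$. Let
$$X=\Big(\bigoplus_{k\in\mathbb Z}X_k\Big)_{\ell^2},\qquad X_k=Z\ \ (k\le0),\qquad X_k=Y\ \ (k\ge1).$$
This space is separable and reflexive. Define
$$(Bx)_k=x_{k+1}\ \ (k\ne0),\qquad(Bx)_0=qx_1,\qquad A=\pi B.$$

The operator $B$ maps the closed unit ball onto itself, so $B^*$ is an isometry. Hence $\zeta-B$ is onto for $|\zeta|<1$. Let $\lambda=e^{i\xi}$ with $\xi\in\Omega$. In the closed unit disc, the entire function $\lambda-e^{\pi\zeta}$ has only the simple zero $\zeta_0=i\xi/\pi$, and $|\zeta_0|<1$. So $\lambda-e^A$ is the product of $\zeta_0-B$ and an invertible operator. It is therefore onto.

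Let $f$ have coordinate $f_0=b$ and all other coordinates zero. It is a uniform limit of trigonometric polynomials with frequencies in $\Omega$, so $f\in AP_\Lambda$.

Suppose that $u$ is a bounded solution with $\sigma(u)\subset\Lambda$. The Fourier transform of $\varphi(S)u$ is $\varphi(e^{i\xi})\hat u$, so Lemma 1 gives $\operatorname{sp}(u)\subset\Omega+2\pi\mathbb Z$. Choose a Schwartz function $\kappa$ whose Fourier transform equals $1$ on $[-\tau,\tau]$ and is supported in $(-\pi,\pi)$. Then $\kappa*f=f$. So $v=\kappa*u$ is a bounded solution of $v'=Av+f$ with $\operatorname{sp}(v)\subset\Omega$.

For $k<0$ the equation reads $v_k'=\pi v_{k+1}$. Bernstein's inequality $\|v_k'\|_\infty\le\tau\|v_k\|_\infty$ gives
$$\|v_0\|_\infty\le(\tau/\pi)^n\|v_{-n}\|_\infty\le(\tau/\pi)^n\|v\|_\infty\qquad(n\ge1).$$
So $v_0=0$, and the equation for $k=0$ becomes $\pi qv_1=-b$.

Apply (12) to the $Y_j$-component of $-2^j\pi v_1$. It gives $4^j\le2^j\pi\|v\|_\infty$ for every $j$, a contradiction. ∎

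## 7. An example with resonance at every frequency

On $X=L^2(0,\infty)$ consider
$$w_t=w_{xx}+bw_x+a(t)w+f(t,x),\qquad w(t,0)=0.$$
Here $b\neq0$ is a real number, and $a$ is real, continuous and $1$-periodic with mean $\alpha>0$. Assume that $\omega:=|b|\sqrt\alpha>\pi$.

The monodromy operator is $P=e^{A_b}$, where $A_b=\partial_x^2+b\partial_x+\alpha$ has domain $H^2\cap H_0^1$. The operator $A_b$ generates an analytic semigroup, and its adjoint is $A_{-b}$.

**The case $b>0$.** For real $\xi\ne\pm\omega$, the polynomial $\nu^2+b\nu+\alpha-i\xi$ has no root on the imaginary axis. Its roots have sum $-b$, so at least one has negative real part. We can therefore solve $(i\xi-A_b)w=h$ on the whole line by the Fourier transform, and then correct the boundary value with a decaying exponential. So $i\xi-A_b$ is onto.

For $|\xi|<\omega$ both roots have negative real part, by continuity from $\xi=0$. Then $i\xi$ is an eigenvalue of $A_b$. Since $\omega>\pi$, *every point of $\Gamma$ is an eigenvalue of $P$*.

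Let $\lambda=e^{i\theta}\ne e^{\pm i\omega}$ and $\xi_m=\theta+2\pi m$. A continuous $f$ with $Sf=\lambda f$ has an expansion $\sum f_me^{i\xi_mt}$ in $L^2_{\rm loc}$, with $\sum\|f_m\|^2<\infty$. Solve $(i\xi_m-A_b)u_m=f_m$ for each $m$. Analyticity gives $\|u_m\|\le C\|f_m\|/|m|$ for large $|m|$. So $\sum u_me^{i\xi_mt}$ converges uniformly to a bounded mild solution of $u'=A_bu+f$. By Theorem B(1) with $\Lambda=\{\lambda\}$, the operator $\lambda-P$ is onto.

On the other hand, truncated plane waves $e^{\mp i\sqrt\alpha x}$ show that $\pm i\omega$ are approximate eigenvalues of $A_{-b}$. So $e^{\pm i\omega}$ are approximate eigenvalues of $P^*$, and $e^{\pm i\omega}-P$ are not onto.

Theorems A and B now give the following conclusion.

> Every $f\in\mathcal F$ with $e^{\pm i\omega}\notin\sigma(f)$ has a solution $u\in\mathcal F$ with $\sigma(u)=\sigma(f)$.

For nonzero such $f$, result (I) does not apply because $\Gamma\subset\sigma(P)$. Result (II) does not apply because $\Gamma\setminus\sigma(f)$ is not closed. Result (III) does not apply because surjectivity fails at $e^{\pm i\omega}$.

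**The case $b<0$.** By duality, $\lambda-P$ is bounded below but not onto for every $\lambda\in\Gamma\setminus\{e^{\pm i\omega}\}$. Let $f\in\mathcal F$ with $e^{\pm i\omega}\notin\sigma(f)$. By Theorem A, $f$ has a bounded solution exactly when it is compatible. In that case there is exactly one solution $u\in\mathcal F$ with $\sigma(u)=\sigma(f)$.

## References

[BB] N. C. Bernardes Jr., A. Bonilla, *Shadowing property for linear operators on Banach spaces*, arXiv:2611.24907.

[BHR] C. J. K. Batty, W. Hutter, F. Räbiger, *Almost periodicity of mild solutions of inhomogeneous periodic Cauchy problems*, J. Differential Equations 156 (1999), 309–327.

[Co] P. J. Cohen, *On a conjecture of Littlewood and idempotent measures*, Amer. J. Math. 82 (1960), 191–212.

[DP] D. Dragičević, M. Pituk, *Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics*, arXiv:2610.08426.

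[LM] Vu Trong Luong, Nguyen Van Minh, *Almost periodic solutions of periodic linear partial functional differential equations*, arXiv:1807.03826.

[LT] Y. Latushkin, Y. Tomilov, *Fredholm differential operators with unbounded coefficients*, arXiv:math-ph/0308002.

[Mi] E. Michael, *Continuous selections. I*, Ann. of Math. 63 (1956), 361–382.

[MNS] Nguyen Van Minh, G. N'Guérékata, S. Siegmund, *Circular spectrum and bounded solutions of periodic evolution equations*, J. Differential Equations 246 (2009), 3089–3108; arXiv:0711.2000.

[MTST] A. Messaoudi, J. Tofanin Neto, M. Saavedra, I. Tsokanos, *On generalized hyperbolicity, stability, and shadowing for linear operators*, arXiv:2608.17021.

[Mü] V. Müller, *Spectral Theory of Linear Operators and Spectral Systems in Banach Algebras*, 2nd ed., Birkhäuser, 2007.

[NM] T. Naito, Nguyen Van Minh, *Evolution semigroups and spectral criteria for almost periodic solutions of periodic evolution equations*, J. Differential Equations 152 (1999), 358–376.

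[NMS] T. Naito, Nguyen Van Minh, J. S. Shin, *New spectral criteria for almost periodic solutions of evolution equations*, Studia Math. 145 (2001), 97–111.

[Pi] M. Pituk, *Resolving the generalized hyperbolicity conjecture for shadowing*, arXiv:2608.19499.

[Ro] H. P. Rosenthal, *Projections onto translation-invariant subspaces of $L^p(G)$*, Mem. Amer. Math. Soc. 63 (1966).
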